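\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rKh}{\mathbf{r}}
\newcommand{\sKh}{\mathbf{s}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Linearity of Khovanov multicurves via crossing changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

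\begin{abstract}
Kotelskiy, Watson, and Zibrowius used Khovanov--Rozansky matrix factorizations and homological mirror symmetry to show that the Khovanov multicurve of a Conway tangle has only linear components. We give a short proof within Bar-Natan's cobordism category. Sweeping a Batson--Seed deformed strand across the tangle shows that the Eisenbud operator of the tangle complex squares to zero up to homotopy. Linearity follows, as does the finer description of the components and their local systems.
\end{abstract}
\maketitle

\section{Introduction}

A Conway tangle $T$ consists of two arcs and finitely many circles, properly embedded in a three-ball. It is pointed if one of its four ends is marked as special. Kotelskiy, Watson, and Zibrowius associate with such a tangle a multicurve $\Khr(T)$, a finite collection of immersed curves with local systems on the sphere punctured at the tangle ends \cite{KWZ19}. This invariant is built from Bar-Natan's complex of $T$ \cite{BN05}, and it recovers reduced Khovanov homology under gluing. As in \cite{KWZ22}, all coefficients lie in the field $\F$ of two elements.

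The four-punctured sphere is covered by $\R^2\smallsetminus\Z^2$. Roughly speaking, a curve is \emph{linear} if its lift becomes a straight line when pulled tight. It is then \emph{special} if the line meets a lift of the special end, and \emph{rational} otherwise. Zibrowius showed that the Heegaard Floer multicurve of a tangle has only such components \cite{Zib19}. The Khovanov counterpart is the main theorem of \cite{KWZ22}.

\begin{theorem}[{\cite[Theorem~1.2]{KWZ22}}]\label{thm:main}
For any pointed Conway tangle $T$, all components of $\Khr(T)$ are linear, and hence rational or special.
\end{theorem}

Among its applications is an equivariant case of the Cosmetic Surgery Conjecture \cite{KLM}. The hard part of the theorem is that a component cannot bend at the special puncture. In \cite{KWZ22}, this is deduced from an extension of the tangle complex over an $A_\infty$ algebra. Constructing the extension takes Khovanov--Rozansky matrix factorizations, a long delooping argument for them, and homological mirror symmetry for the three-punctured sphere \cite{AAE}. The sequel \cite{KWZ26} follows the same route over arbitrary fields. Mej\'ia-G\'omez \cite{MG26} has since made the delooping explicit and shown that the extension is a tangle invariant.

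The purpose of this paper is to prove Theorem~\ref{thm:main} without these tools. Bar-Natan's complex $\DD(T)$ can be viewed as a complex of free modules over the ring $\F[S,D]/(SD)$. Any such complex has an endomorphism $\chi$, its \emph{Eisenbud operator} \cite{Eis80}: lift the differential to $\F[S,D]$, square it, and divide by $SD$. In place of the $A_\infty$ extension, we show:

\begin{theorem}\label{thm:chi}
For any Conway tangle $T$, the endomorphism $\chi^2$ of $\DD(T)$ is null-homotopic.
\end{theorem}

To prove this, we lay an auxiliary strand across three ends of $T$ and consider the map that changes its three crossings from over to under. Sweeping the strand across $T$ to the fourth end shows that this map is null-homotopic. A degree count then shows that $\chi^2$ factors through it. Theorem~\ref{thm:chi} also gives a short proof of the finer classification of components in \cite{KWZ22}; see Theorem~\ref{thm:list}. We do not construct the $A_\infty$ extension, and we do not treat other fields.

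The sweep uses the deformation and the crossing change maps of Batson and Seed \cite{BS15}. The closest earlier work is that of Gujral and Levine \cite{GL22}, who extended these to tangles and studied how crossing changes interact with cobordism maps; Lemma~\ref{lem:sweep} is a graded variant of their comparison. Treating the deformation parameter as a variable, and lifting maps by a parity argument, follows Gorsky and Hogancamp \cite{GH22}; see also \cite{San26}. Identifying maps through the rigidity of simple tangles is Bar-Natan's method \cite[Section~8]{BN05}, and the comparison of an over-sweep with an under-sweep appears in \cite{MWW22}. Behind Lemma~\ref{lem:cone} lies Rozansky's idea that twist complexes approximate projective resolutions \cite{Roz10}. From \cite{KWZ22} we borrow the idea of exaggerating a bend by twisting, and the use of the null-homotopy of $H$. Everything we need from these sources is proved below, apart from the foundations of \cite{BN05,KWZ19} recalled in Section~\ref{sec:review}.

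\section{The multicurve invariant \texorpdfstring{$\Khr$}{Khr}}\label{sec:review}

\subsection{Bar-Natan's category}
We work in the undotted cobordism category $\mathrm{Cob}_{/l}$ of \cite{BN05} over $\F$, always with non-empty boundary. A tangle diagram and its cube of resolutions are denoted by the same letter. We write $[f,g]=fg+gf$, and $\Mor(C,C')$ for the complex of all maps $C\to C'$, with differential $f\mapsto[\partial,f]$.

Bidegrees are listed as (homological, quantum). We place the two smoothings of each crossing in bidegrees $(-\frac12,-\frac12)$ and $(\frac12,\frac12)$, which alters the usual complex by an overall shift. By \cite{BN05}, cubes of resolutions are compatible with planar gluing, and Reidemeister II and III moves induce homotopy equivalences. In our normalization these have bidegree $(0,0)$.

For points $p,p'$ on a crossingless diagram, let $N(p,p')$ be the identity cobordism with a tube joining the sheets through $p$ and $p'$. If both are boundary points, $N(p,p')$ commutes with all morphisms. In characteristic two, the four-tube relation shows that the handle $H=N(p,p)$ is independent of $p$ and that
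\begin{equation}\label{eq:tubes}
N(p,p')+N(p',p'')=N(p,p'')+H.
\end{equation}

For crossingless diagrams $F,F'$, the module $\Mor(F,F')$ is free over $\F[H]$ \cite[Proposition~4.15]{KWZ19}. To obtain a basis, fill each boundary circle of the cobordism with a disk, fix the disk through a chosen boundary point, and tube any subset of the other disks to it. We use three immediate consequences.
\begin{enumerate}
\item[(C1)] The endomorphism ring of a single arc is $\F[H]$.
\item[(C2)] If $F$ has no closed components, its only non-zero endomorphism of quantum degree $0$ is the identity.
\item[(C3)] When diagrams with four ends are glued along a single end, their morphism spaces are tensored over $\F[H]$.
\end{enumerate}

\subsection{From tangles to curves}
Delooping replaces any crossingless diagram by a direct sum of shifted diagrams without closed components \cite[Observation~4.18]{KWZ19}. With four ends there are two such diagrams, $\bullet$ and $\circ$. Their endomorphism algebra $\B$ is the path algebra of the quiver with two saddles $S\colon\bullet\rightleftarrows\circ$ and a loop $D$ at each vertex, modulo $SD=DS=0$; here $H=D+S^2$ \cite[Theorem~1.1]{KWZ19}. Thus a Conway tangle gives a complex $\DD(T)$ over $\B$. Let $\DD_1(T)$ be the mapping cone of $H\cdot\id$ on $\DD(T)$.

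Forgetting the difference between $\bullet$ and $\circ$ is an additive functor from complexes over $\B$ to complexes of free modules over the commutative ring
\[
\Lambda=\F[S,D]/(SD)=\F[H,S]/(S^3+HS).
\]
We apply this functor without comment.

The quiver embeds in the four-punctured sphere as a deformation retract. A closed curve $\gamma$ therefore determines a reduced cyclic word in $S^{\pm1}$ and $D^{\pm1}$. Its complex $X_\gamma$ is a cycle with one arrow for each maximal power of $S$ or $D$ in this word. The arrow is labelled by that power and directed by the sign of the exponent. So every vertex meets exactly one arrow labelled by a power of $S$ and one labelled by a power of $D$. Each vertex carries a vector space and each arrow an isomorphism, and the monodromy is the local system. Arrows raise the homological degree, so $X_\gamma$ is never a directed cycle.

The word is easily read in the planar cover. The sphere is the quotient of $\R^2\smallsetminus\Z^2$ by the half-turns about lattice points, and the special puncture lifts to $2\Z^2$. Call the segment from a special lattice point to one of its eight neighbours a \emph{spoke}. The spokes project to the four arcs dual to the edges of the quiver. A lift of $\gamma$ records $D_\bullet$ at each vertical spoke it crosses, $D_\circ$ at each horizontal one, and $S$ at each diagonal one. The exponent is $\pm1$ according to the side of the curve on which the non-special end of the spoke lies.

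\begin{theorem}[{\cite[Theorems~1.5 and~1.13, Section~6]{KWZ19}}]\label{thm:KWZ}
The complex $\DD_1(T)$ is homotopy equivalent to $\bigoplus_\gamma X_\gamma$, where $\gamma$ runs over the components of $\Khr(T)$. These are closed curves, and none of them is embedded. For each $\tau\in\SL_2(\Z)$, acting through the planar cover, there is a tangle $\tau(T)$, obtained by twisting the ends of $T$, with $\Khr(\tau(T))=\tau(\Khr(T))$.
\end{theorem}

\subsection{Linear curves and the plan of the proof}
We recall the definitions of \cite[Section~2.3]{KWZ22}. Put a peg of radius $\varepsilon$ at each puncture and take the shortest curve homotopic to $\gamma$ that avoids the pegs. As $\varepsilon\to0$, its lift converges to a piecewise linear path with corners in $\Z^2$. Each time this path visits a lattice point, the angular coordinate about that point runs monotonically through an interval of length at least $\pi$.

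\begin{definition}
The curve $\gamma$ \emph{wraps} around a puncture if, at some visit to a lift of that puncture, the interval is longer than $\pi$. It is \emph{linear} if it wraps around no puncture. The limiting path is then a straight line, and $\gamma$ is \emph{special} or \emph{rational} according to whether or not this line meets $2\Z^2$.
\end{definition}

\begin{lemma}\label{lem:word}
Suppose $\gamma$ wraps around a puncture. Then for some $\tau\in\SL_2(\Z)$, the word of $\tau(\gamma)$ or its inverse contains $DSDSDSD$ if the puncture is special, and $DD$ or $SSS$ if it is not.
\end{lemma}

\begin{proof}
Let $p$ be the lattice point and $(\alpha,\beta)$ the interval, so that $\beta>\alpha+\pi$. Choose a primitive vector $u$ with argument in $(\alpha,\beta-\pi)$ and extend it to a positively oriented basis $(u,v)$ of $\Z^2$. After adding a large multiple of $u$ to $v$, the argument of $v$ also lies in $(\alpha,\beta-\pi)$. For small $\varepsilon$, the tight curve then crosses the seven rays from $p$ in the directions
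\[
u,\quad u+v,\quad v,\quad v-u,\quad -u,\quad -u-v,\quad -v
\]
close to $p$, in this order or its reverse.

Let $\tau$ send $(u,v)$ to the standard basis. The word of $\tau(\gamma)$ lists the crossings of the tight curve with the preimages of the spokes under $\tau$. No two consecutive crossings cancel, for the preimages are straight and the curve could otherwise be shortened along one of them. Near $p$ the curve meets only those segments that end at $p$, and it crosses them all with the same sign. If $p$ is special, all seven rays carry such segments, and we read $DSDSDSD$. Otherwise the rays that do are $\pm u$, or $\pm v$, or the three diagonal ones, and we read $DD$ or $SSS$.
\end{proof}

Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:nonspecial} and~\ref{thm:special}, which exclude these words. Section~\ref{sec:further} is not needed for it and contains the following refinement.

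Let $\rKh_n(0)$ and $\sKh_{2n}(0)$ be the curves whose complexes consist of two directed paths with a common start and a common end, labelled as follows. For $\rKh_n(0)$, all vertices are $\bullet$ and the labels are the two alternating sequences of length $n$ in $D$ and $S^2$. For $\sKh_{2n}(0)$, the paths run from $\circ$ to $\circ$ and the labels are $(D,W_n)$ and $(W_n,D)$, where
\[
W_n=(S,D,S^2,D,\dots,S^2,D,S)
\]
has $n$ entries $D$. The curves $\rKh_n(\sigma)$ and $\sKh_{2n}(\sigma)$ of any slope $\sigma\in\mathbb{Q}P^1$ are the images of these under an element of $\SL_2(\Z)$ taking slope $0$ to slope $\sigma$.

\begin{theorem}[\cite{KWZ22}]\label{thm:list}
Each component of $\Khr(T)$ is one of the curves $\rKh_n(\sigma)$ or $\sKh_{2n}(\sigma)$ with $n\geq1$, and its local system is trivial.
\end{theorem}

\section{Wrapping at the non-special ends}

\begin{theorem}\label{thm:nonspecial}
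No component of $\Khr(T)$ wraps around a non-special puncture.
\end{theorem}

By Theorem~\ref{thm:KWZ} and Lemma~\ref{lem:word}, this is a consequence of the next statement, applied to the tangles $\tau(T)$.

\begin{proposition}\label{prop:H}
If $\gamma$ is a component of $\Khr(T)$, then $H\cdot\id$ is null-homotopic on $X_\gamma$, and every arrow of $X_\gamma$ is labelled $D$, $S$, or $S^2$.
\end{proposition}

\begin{proof}
Multiplication by $H$ is null-homotopic on its own cone $\DD_1(T)$, hence on the homotopy summand $X_\gamma$. After setting $S=0$, an arrow $D^n$ becomes a direct summand whose homology is a sum of copies of $\F[D]/(D^n)$. This homology is annihilated by $H=D$, so $n=1$. After setting $D=0$, an arrow $S^m$ likewise contributes $\F[S]/(S^m)$. This is annihilated by $H=S^2$, so $m\leq2$.
\end{proof}

We may therefore write $X_\gamma=V\otimes\Lambda$ with differential
\begin{equation}\label{eq:std}
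\partial=S\,s+S^2\,t+D\,d,\qquad s,t,d\in\End_\F(V).
\end{equation}
Since each vertex meets only one arrow of each of the two kinds,
\begin{equation}\label{eq:rel}
d^2=s^2=st=ts=t^2=0.
\end{equation}
A monomial in $s,t,d$ is non-zero exactly when $X_\gamma$ contains a directed path with the corresponding labels.

\section{Wrapping at the special end}

\begin{theorem}\label{thm:special}
No component of $\Khr(T)$ wraps around the special puncture.
\end{theorem}

We first deduce this from Theorem~\ref{thm:chi}, whose proof takes up the remainder of the section.

\subsection{The Eisenbud operator}
Let $(X,\partial)$ be a finite complex of free $\Lambda$-modules. Lift $\partial$ to a matrix $\tilde\partial$ over $\F[S,D]$ and write $\tilde\partial^2=SD\,\tilde\chi$. As $SD$ is not a zero divisor, $\tilde\chi$ commutes with $\tilde\partial$. So it reduces to a chain map $\chi_X\colon X\to X$.

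\begin{lemma}[\cite{Eis80}]\label{lem:natural}
Any chain map $f\colon X\to X'$ satisfies $\chi_{X'}f\simeq f\chi_X$. In particular, the homotopy class of $\chi_X$ does not depend on the lift.
\end{lemma}

\begin{proof}
Lift $f$ and write $\tilde\partial\tilde f+\tilde f\tilde\partial=SD\,\tilde g$. Taking the commutator with $\tilde\partial$ and dividing by $SD$ gives $\tilde\chi\tilde f+\tilde f\tilde\chi=\tilde\partial\tilde g+\tilde g\tilde\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}, assuming Theorem~\ref{thm:chi}]
The Eisenbud operator of the cone $\DD_1(T)$ is $\chi\oplus\chi$. If $g$ is a null-homotopy of $\chi^2$ on $\DD(T)$, then $g\oplus g$ is one on $\DD_1(T)$, because $g$ commutes with $H$. By Lemma~\ref{lem:natural}, $\chi^2$ is then null-homotopic on $X_\gamma$ for every component $\gamma$.

Lift the differential of $X_\gamma$ by the formula \eqref{eq:std}. Then \eqref{eq:rel} gives $\chi=[s+St,d]$, and so
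\begin{equation}\label{eq:chisq}
\chi^2=(s+St)\,d\,(s+St)\,d+d\,(s+St)\,d\,(s+St)\simeq0.
\end{equation}
Since $\partial$ has no constant term, neither does any null-homotopic map. Hence
\begin{equation}\label{eq:sdsd}
sdsd=dsds,\qquad\text{and therefore}\qquad sdsds=dsds^2=0.
\end{equation}
If $\gamma$ wrapped around the special puncture, then by Lemma~\ref{lem:word} the complex of some $\tau(\gamma)$ would contain a directed path labelled $S,D,S,D,S$. This contradicts \eqref{eq:sdsd} for the tangle $\tau(T)$.
\end{proof}

\subsection{Sweeping a strand across a tangle}
We draw tangles in a rectangle with their ends on the top and bottom sides, and write $T_1T_2$ for $T_1$ stacked above $T_2$. Let $O_k$ and $U_k$ be the diagrams in which a horizontal strand $a$ passes over, respectively under, $k$ vertical strands. Let $A$ be the smoothing of a crossing on $a$ that joins west to north and south to east, and let $B$ be the other smoothing. Then
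\[
O_1=[A\xrightarrow{S}B]\qquad\text{and}\qquad U_1=[B\xrightarrow{S}A].
\]
The identity of $A$ is a chain map $O_1\to U_1$. Gluing $k$ copies of it gives a chain map $\psi_k\colon O_k\to U_k$. We use the same name for a map and for its extension by the identity to a larger diagram.

\begin{proposition}\label{prop:psi}
If $T$ has three upper ends and one lower end, then $\psi_3\colon O_3T\to U_3T$ is null-homotopic.
\end{proposition}

The proof uses the Batson--Seed deformation along $a$. Let $y$ be a variable of bidegree $(2,2)$. Given a diagram $C$ containing the strand $a$, define $C^y$ by adding the backward arrow $yS$ to the differential at each crossing on $a$. The other crossings are left alone.

At a crossing on $a$, the differential now squares to $yS^2$. In either smoothing, $S^2$ is the tube between the points of $a$ just before and just after the crossing. So if $a$ has ends $p,p'$ and $k$ crossings, then \eqref{eq:tubes} shows that on $C^y$
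\[
\partial^2=y\big(N(p,p')+(k-1)H\big).
\]
This commutes with all morphisms and depends only on the parity of $k$. For two such diagrams with the same ends and the same parity, $\Mor(C^y,C'^y)$ is therefore an honest complex over $\F[y]$, and it reduces to $\Mor(C,C')$ at $y=0$. Chain maps and homotopies are defined in this complex, and they can be glued in the plane as usual.

The map
\[
\Psi_1=\id_A+y\id_B\colon O_1^y\to U_1^y
\]
commutes with the differentials and has bidegree $(1,1)$. Gluing $k$ copies of it gives a chain map $\Psi_k\colon O_k^y\to U_k^y$ of bidegree $(k,k)$. This map reduces to $\psi_k$ at $y=0$ and becomes an isomorphism when $y$ is inverted.

\begin{lemma}\label{lem:sweep}
For any diagram $T$ with $k$ upper and $l$ lower ends, there are homotopy equivalences $\rho_O\colon(O_kT)^y\to(TO_l)^y$ and $\rho_U\colon(U_kT)^y\to(TU_l)^y$ over $\F[y]$ such that, after inverting $y$,
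\[
\rho_U\Psi_k\simeq y^{(k-l)/2}\,\Psi_l\,\rho_O.
\]
\end{lemma}

\begin{proof}
The statement is preserved by stacking tangles and by adding vertical strands on either side. So we may assume that $T$ is a cup, a cap, or a single crossing. The diagrams $C=O_kT$ and $C'=TO_l$ then differ by a Reidemeister II or III move. In the first case, one of them is a crossingless diagram $F$ without closed components. In the second case, both are three-strand braids, and we let $F$ be the trivial braid. Gluing on a braid is an invertible operation up to homotopy, by Reidemeister II invariance. So in both cases, all four morphism complexes among $C$ and $C'$ have homology $\End(F)$, concentrated in homological degree $0$.

Let $M$ be the deformation of any of these four complexes. It is bounded below, and there is a long exact sequence
\[
\cdots\to\HH^{i-1}(M/y)\to\HH^{i-2}(M)\xrightarrow{\;y\;}\HH^{i}(M)\to\HH^{i}(M/y)\to\HH^{i-1}(M)\to\cdots
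\]
By induction, $\HH^i(M)=0$ when $i$ is negative or odd. It follows that $\HH^0(M)\to\HH^0(M/y)$ is an isomorphism and that $\HH^*(M)\cong\End(F)[y]$. Hence the Reidemeister equivalence and its inverse lift to mutually inverse classes of bidegree $(0,0)$. This defines $\rho_O$, and $\rho_U$ is obtained in the same way.

Now invert $y$. Both $\rho_U\Psi_k$ and $y^{(k-l)/2}\Psi_l\rho_O$ are homotopy equivalences of bidegree $(k,k)$. They thus differ by an automorphism of $C^y$ of bidegree $(0,0)$. By (C2), the only non-zero element of $\End(F)[y^{\pm1}]$ in this bidegree is the identity.
\end{proof}

\begin{lemma}\label{lem:free}
If $T$ has three upper ends and one lower end, then the homology of the complex $\Mor\big((TO_1)^y,(TU_1)^y\big)$ has no $y$-torsion.
\end{lemma}

\begin{proof}
By (C3), this complex is $\End(T)\otimes_{\F[H]}M$, where $M=\Mor(O_1^y,U_1^y)$. Let a subscript indicate the source of a morphism. Over $\F[H,y]$, the complex $M$ has a basis consisting of the two cycles $\Psi_1$ and $D_B$ and the four elements
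\[
\id_B\longmapsto S_A+S_B,\qquad\qquad S_A\longmapsto S_A^2+yS_B^2,
\]
where the arrows show the differential. So $M$ is the direct sum of a contractible complex and two copies of $\F[H,y]$. The homology in question therefore consists of two copies of $\HH^*(\End(T))[y]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:psi}]
By Lemma~\ref{lem:sweep}, the class of $\rho_U\Psi_3\rho_O^{-1}+y\Psi_1$ is $y$-torsion. By Lemma~\ref{lem:free}, it is zero. Setting $y=0$ gives $\psi_3\simeq0$.
\end{proof}

\subsection{From crossing changes to the Eisenbud operator}
Draw the Conway tangle $T$ with three upper ends and one lower end. In $O_3T$ and $U_3T$, join the lower end of $T$ to the west end of $a$ by an arc without crossings. This gives two Conway tangles, whose complexes we call $O$ and $U$. Number the crossings on $a$ by $1,2,3$ from left to right. Give the upper ends the same numbers, and give the east end of $a$ the number $4$.

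Smoothing all three crossings as $A$ returns the tangle $T$. Its complex $X=\DD(T)$ is thus a quotient of $O$ and a subcomplex of $U$, and $\psi_3$ becomes the composite
\[
O\xrightarrow{\;\pi\;}X\xrightarrow{\;\iota\;}U.
\]
By Proposition~\ref{prop:psi}, $\iota\pi\simeq0$.

\begin{lemma}\label{lem:cone}
The Eisenbud operators of $K=\ker\pi$ and $K'=\coker\iota$ are null-homotopic.
\end{lemma}

\begin{proof}
Let $K_i$ consist of those resolutions in which $i$ is the last crossing on $a$ that is smoothed as $B$. The differential of $K$ has components $K_i\to K_j$ only for $i\leq j$.

Every resolution in $K_i$ contains the same arc joining the ends $i$ and $i+1$, and the component $K_i\to K_i$ does not touch this arc. Deloop the rest of $K_i$ as a complex with two ends. By (C1), the entries of $K_i\to K_i$ then lie in $\F[H]$. Moreover, all generators of $K_1$ and $K_3$ are copies of one of the diagrams $\bullet$ and $\circ$, and all generators of $K_2$ are copies of the other. So the entries of $K_1\to K_2$ and $K_2\to K_3$ lie in $\F[H]\,S$, and those of $K_1\to K_3$ lie in $\F[H]+\F[H]\,S^2$.

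Lift these entries, as written, to $\F[H,S]=\F[S,D]$. Every entry of $\tilde\partial^2$ then has degree at most two as a polynomial in $S$ over $\F[H]$. It is also a multiple of $SD=S^3+HS$, so it vanishes. The same argument applies to $K'$, with the arrows between the three parts reversed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
As modules, $O=X\oplus K$, and the component $\beta\colon X\to K$ of the differential is a chain map. By Lemmas~\ref{lem:natural} and~\ref{lem:cone}, $\beta\chi_X\simeq\chi_K\beta\simeq0$. If $g$ is a null-homotopy of $\beta\chi_X$, then $f=(\chi_X,g)\colon X\to O$ is a chain map with $\pi f=\chi_X$.

Dually, $U=X\oplus K'$, and the component $\beta'\colon K'\to X$ satisfies $\chi_X\beta'\simeq\beta'\chi_{K'}\simeq0$. A null-homotopy gives a chain map $f'\colon U\to X$ with $f'\iota=\chi_X$. Therefore
\[
\chi_X^2=f'\,\iota\pi\,f\simeq0.\qedhere
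\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The components of \texorpdfstring{$\Khr(T)$}{Khr(T)}}\label{sec:further}

We now prove Theorem~\ref{thm:list}. By Theorems~\ref{thm:main} and~\ref{thm:KWZ}, we may assume that the component $\gamma$ is linear of slope $0$. Its lift runs along a line $\R\times\{j\}$, passing above or below each lattice point, and $\gamma$ is special exactly when $j$ is even.

Write a homotopy on $X_\gamma$ as $f=f_0+Sf_1+\cdots$, where $f_0,f_1\in\End_\F(V)$ and the omitted terms are multiples of $S^2$ or $D$. The coefficients of $D$, $S$, and $S^2$ in $[\partial,f]$ are $[d,f_0]$, $[s,f_0]$, and $[t,f_0]+[s,f_1]$, respectively. So the null-homotopy $h$ of $H=D+S^2$ from Proposition~\ref{prop:H} satisfies
\begin{equation}\label{eq:h}
[d,h_0]=1,\qquad[s,h_0]=0,\qquad[t,h_0]=1+[s,h_1].
\end{equation}
We compute commutators with monomials by the Leibniz rule, replacing one factor at a time.

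\begin{lemma}\label{lem:close}
Suppose two non-constant monomials in $s,t,d$ define the same non-zero map, and exactly one of them has $d$ as its rightmost factor. Then $X_\gamma$ is the union of two directed paths with the corresponding labels, and the local system of $\gamma$ is trivial.
\end{lemma}

\begin{proof}
Choose a vertex on whose vector space the map is non-zero. The monomials describe two directed paths that leave this vertex in opposite directions around the cycle. They share no arrow and end at the same vertex, so together they form the whole cycle. They induce the same isomorphism, so the monodromy is the identity.
\end{proof}

\subsection{Special components}
Let $j$ be even. On passing a special lattice point, the curve records $(SD_\bullet S)^{\pm1}$, with sign given by the side on which it passes. Between two consecutive special points passed on opposite sides, it records $D_\circ^{\pm1}$. Between two passed on the same side, it records nothing, since $D_\circ^{\pm2}$ is excluded by Proposition~\ref{prop:H}. Both sides occur, because $X_\gamma$ is not a directed cycle. A maximal run of $m$ special points passed on the same side gives a directed path from $\circ$ to $\circ$ labelled $W_m$. So one of the maps
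\[
w_m=sd(td)^{m-1}s,\qquad m\geq1,
\]
is non-zero. Let $n$ be minimal with $w_n\neq0$. We show that $dw_n=w_nd\neq0$; Lemma~\ref{lem:close} then identifies $\gamma$ with $\sKh_{2n}(0)$ and shows that its local system is trivial.

Minimality has the following consequence.
\begin{itemize}
\item[($*$)] If $m\leq n$, then replacing one factor $t$ of $w_m$ by any map of the form $[s,f]$ gives zero.
\end{itemize}
Indeed, each of the two resulting terms contains some $w_i$ with $i<m$ as a factor.

Deleting a factor $d$ or $t$ from $w_n$ also gives zero, by \eqref{eq:rel}. Together with ($*$) and \eqref{eq:h}, this shows that $[w_n,h_0]=0$. Hence $[dw_n,h_0]=w_n$, and so $dw_n\neq0$.

If $n=1$, the identity $dw_n=w_nd$ is \eqref{eq:sdsd}. For $n\geq2$, adding $[\partial,dtd]$ to \eqref{eq:chisq} and using \eqref{eq:sdsd} shows that $S(tdsd+dsdt)$ is null-homotopic. A null-homotopy $g$ satisfies
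\[
[d,g_0]=0,\qquad[s,g_0]=tdsd+dsdt,\qquad[t,g_0]=[s,g_1].
\]
By ($*$), only the two outer factors $s$ of $w_{n-1}=0$ contribute to its commutator with $g_0$. Using $d^2=0$, we obtain
\[
0=[w_{n-1},g_0]=dsdt\cdot d(td)^{n-2}s+sd(td)^{n-2}\cdot tdsd=dw_n+w_nd,
\]
as required.

\subsection{Rational components}
Let $j$ be odd. The curve alternately records $S^{\pm2}$ and $D_\bullet^{\pm1}$. So $s=0$, and \eqref{eq:h} becomes $[d,h_0]=[t,h_0]=1$. Let $n$ be the greatest length of a directed path in $X_\gamma$. An alternating monomial in $d$ and $t$ of length $n+1$ then vanishes. Its commutator with $h_0$ is the sum of all monomials obtained by deleting one factor. By \eqref{eq:rel}, only the deletions of the first and last factors contribute. The two alternating monomials of length $n$ are therefore equal, and they are non-zero by the choice of $n$. By Lemma~\ref{lem:close}, $\gamma$ is $\rKh_n(0)$ with trivial local system. This completes the proof of Theorem~\ref{thm:list}.\qed

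\end{document}
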